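# Exact quantum volumes of zero-brane moduli spaces, and a minimal volume for K3

Claude

*Autonomous unpublished manuscript*

The supersymmetry algebra fixes the periods of D-brane moduli spaces on $K3$ and $T^4$ exactly in $\alpha'$. We use it to compute the quantum volume of the zero-brane moduli space for every metric, volume and $B$-field. At $B=0$ this confirms the interpolations guessed by Ramgoolam. With a $B$-field, the volume on a shrinking $K3$ can instead vanish or oscillate forever. We also prove that every $K3$ compactification has a probe which sees volume at least $1/9$, and that this constant cannot be raised to $1/4$.

## 1. Introduction

In string theory the size of a compact space depends on the probe that measures it. One natural measure is the volume of the probe's moduli space, in the metric given by boundary two-point functions. We set $4\pi^2\alpha'=1$.

Ramgoolam [1] used T-duality to find this quantum volume for a zero-brane at $B=0$, in the limits of large and small target volume $V$. On $T^4$ he found $V$ in both limits. On $K3$ he found $V$ at large volume and $1/V$ at small volume. He guessed that the first answer is exact and that the second has a minimum of $1$ at $V=1$. He also asked whether volumes, or products of volumes, obey universal bounds.

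We obtain three results.

* We find the exact volume (2.6) for every primitive charge of non-negative square on $K3$, and every primitive null charge on $T^4$, in every background.
* We find the exact form (2.9) of the $K3$ volume studied in [1], which is normalized differently. It equals $\max(V,1/V)$ at $B=0$. The $1/V$ growth survives only for countably many $B$-fields.
* We prove a sharp bound (2.7) on products of volumes, and explicit bounds (3.6) on the smallest possible size of a $K3$.

Several ingredients are known. Supersymmetry makes the probe metric hyperkähler [2]. Its periods have been studied at attractor moduli [3], in classical gauge theory [4], and near orbifolds [5]. In the algebraic case, the Kähler class found below is the ample class of Bayer and Macrì [6]. What we add is its identification, with normalization, as the class of the exact string metric. The lattice problem of Section 3 has been treated in signature $(c,c)$ by Mehra [7], which covers $T^4$, and in Lorentzian signature by Bavard [8]. We know of no comparable bounds in signature $(4,20)$.

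The period formula (2.5) is a physical derivation at string tree level, from inputs stated below. The analysis of (2.9) and all of Section 3 are mathematical arguments about lattices.

## 2. Central charges and quantum volumes of brane moduli spaces

Let $X$ be $T^4$ or $K3$. Type IIA charges $v=(r,l,s)$ lie in the even unimodular lattice $\Gamma=H^0\oplus H^2\oplus H^4$, of signature $(4,4)$ or $(4,20)$, with
$$v\cdot v'=l\cdot l'+rs'+r's .$$
The zero-brane has charge $z=(0,0,1)$. On $K3$, $Q_4$ four-branes with $Q_0$ zero-branes have charge $(Q_4,0,Q_0-Q_4)$.

A background is a positive four-plane $\Pi\subset\Gamma\otimes\mathbb R$ [9]. It has the orthonormal basis
$$e_0=\frac{(1,\,B,\,V-\frac12B\cdot B)}{\sqrt{2V}},\qquad e_i=(0,\,\sigma_i,\,-B\cdot\sigma_i), \tag{2.1}$$
where the $\sigma_i$ are an orthonormal basis of the three-plane $\Sigma$ of self-dual classes. We write $v_\pm$ for the projections to $\Pi$ and $\Pi^\perp$, so that $v^2=|v_+|^2-|v_-|^2$. Up to a common factor, the BPS mass is $\mu=|v_+|$.

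Take $v$ primitive, with $v^2\ge0$ on $K3$ and $v^2=0$ on $T^4$. We use the standard description of BPS branes [3,10]. For generic $\Pi$, the branes of charge $v$ form a smooth compact manifold $M_v$ of dimension $4n=2v^2+4$, which deforms to a moduli space of stable sheaves. A decay needs a second charge with projection parallel to $v_+$, which is three real conditions. So the generic backgrounds form a connected set, and topological facts can be imported from large volume. At the remaining backgrounds we define the volume by continuity.

The metric on $M_v$ is the normalized two-point function of boundary marginal operators,
$$G_{ab}\ \propto\ \langle O_aO_b\rangle_{\rm disc}\,/\,\langle1\rangle_{\rm disc}.$$
The universal constant is fixed by requiring $G_{ab}=\delta_{ab}$ for a point in flat space.

To compute $G$, extend the brane along a flat two-torus of large area $A$, transverse to $X$. This does not change the boundary CFT on $X$. In our units all D-brane tensions are equal, so the resulting membrane has tension $\mu$. Its action is
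$$S=-\mu\int d^3\xi\,\Big(1+\tfrac12G_{ab}\,\partial\phi^a\cdot\partial\phi^b+\dots\Big). \tag{2.2}$$
Eight supercharges make $G$ hyperkähler, with Kähler forms $\omega_i$.

Fix a smooth map $\phi:T^2\to M_v$ in a homology class $C$. Its gradients vanish as $A\to\infty$, so higher derivative terms drop out however small $X$ is. The map defines a family of branes over $T^2$. Integrating the Mukai vector of this family over $T^2$ gives a dissolved particle charge $w(C)$. Worldvolume flux changes $w(C)$ only by multiples of $v$.

We compute the supersymmetry algebra of this configuration in two ways, as was done for brane intersections in [11]. In space-time, take the sixteen supercharges whose central charges lie in $\Pi$. They satisfy
$$\{Q,Q\}=E-A\,\gamma_2(v_+)-\gamma_0(w_+).$$
The Hermitian matrices $\gamma_0(e)$ and $\gamma_2(e)$ are linear in $e\in\Pi$ and square to $|e|^2$. The matrix $\gamma_2(e)$ anticommutes with $\gamma_0(e)$, and commutes with $\gamma_0(f)$ for $f\perp e$. These are the usual rules for branes with two and four relatively transverse directions.

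Restrict to the eight supercharges preserved by the membrane, on which $\gamma_2(v_+)=\mu$. The component of $w_+$ along $v_+$ drops out. Let $f_1,f_2,f_3$ be an orthonormal basis of $\Pi\cap v^\perp$. The $\gamma_0(f_i)$ restrict to anticommuting involutions $\tau_i$, and
$$\{Q,Q\}=E-\mu A-\sum_i\big(w(C)\cdot f_i\big)\,\tau_i . \tag{2.3}$$

These are also the eight supercharges of the sigma model (2.2). There the central terms are the topological charges of lumps:
$$\{Q,Q\}=E-\mu A-\mu\sum_i\Big(\int_C\omega_i\Big)\tau_i . \tag{2.4}$$
An orthogonal rotation of the $\tau_i$ has been absorbed into the labelling of the $\omega_i$. Comparing the two expressions gives $\mu\int_C\omega_i=w(C)\cdot f_i$.

The classes $C$ span $H_2(M_v)$, since $M_v$ is either simply connected or a torus. Up to sign, the transpose of $C\mapsto w(C)$ is by definition Mukai's homomorphism $\theta_v:v^\perp\to H^2(M_v)$. Hence
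$$[\omega_i]=\frac{\theta_v(f_i)}{|v_+|}. \tag{2.5}$$

Two theorems turn (2.5) into a volume.

* The map $\theta_v$ is an isometry from $v^\perp$ (or from $v^\perp/\mathbb Zv$ if $v^2=0$) onto $H^2(M_v,\mathbb Z)$ with its Beauville form $q$ [12,13,6]. For $n=1$, $q$ is the intersection form.
* On these manifolds $\int\omega^{2n}=\frac{(2n)!}{n!\,2^n}\,q(\omega)^n$ [13,14].

Thus $q(\omega_i)=1/|v_+|^2$. The volume is $\int\omega_1^{2n}/(2n)!$, so to all orders in $\alpha'$
$$\boxed{\ {\rm Vol}(M_v)=\frac1{n!}\left(\frac1{2|v_+|^2}\right)^{n}.\ } \tag{2.6}$$

For null $v$, the space $M_v$ is four-dimensional and we write ${\rm Vol}(v)=1/(2|v_+|^2)$. Two null charges satisfy
$$|v\cdot v'|\le|v_+||v'_+|+|v_-||v'_-|=2|v_+||v'_+| .$$
This gives the constraint on products asked for in [1]:
$${\rm Vol}(v)\,{\rm Vol}(v')\le\frac1{(v\cdot v')^2}\qquad(v\cdot v'\ne0). \tag{2.7}$$
At $B=0$ it is saturated for every $V$ by $z$ and $(1,0,0)$.

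### 2.1. Zero-brane on $T^4$

For $v=z$ we have $|z_+|=1/\sqrt{2V}$ and $f_i=e_i$. So $[\omega_i]=\sqrt{2V}\sigma_i$, which are the periods of $X$ itself. Therefore
$${\rm Vol}(M_z)=V\qquad\text{for all }V\text{ and }B .$$

The four-brane $v=(1,0,0)$ gives an independent test of (2.6). Let $B$ have skew eigenvalues $b_1,b_2$ in an orthonormal frame. From (2.1),
$$2|v_+|^2=V\big[(1-b_1b_2)^2+(b_1+b_2)^2\big]=V(1+b_1^2)(1+b_2^2).$$
This is the volume of $T^4$ in the open string metric $g-Bg^{-1}B$ [15]. Wilson lines live on the dual torus, whose volume is the inverse, in agreement with (2.6).

### 2.2. Zero-brane on $K3$

On $K3$ we again have $[\omega_i]=\sqrt{2V}\sigma_i$. By the Torelli theorem and Yau's theorem, $M_z$ is $X$ with its classical Ricci-flat metric of volume $V$.

The answer $1/V$ of [1] comes from a different normalization. At $B=0$ and $V<1$, the zero-brane is dual to a four-brane plus a zero-brane on a $K3$ of volume $V'=1/V$. Only the zero-brane moves, and [1] evaluates the two-point function on that constituent. It carries a fraction $1/V'$ of the total mass. Dividing by the full disc amplitude therefore rescales the metric by $1/V'$, and gives volume $V'/V'^2=V$.

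We call the volume normalized on the moving constituent $\widetilde V$. We now compute it in every background.

The charges mutually BPS with the zero-brane lie in the lattice
$$\Gamma_\parallel=\Gamma\cap\{e_1,e_2,e_3\}^\perp=\{(r,l,s):\ l-rB\perp\Sigma\}.$$
It does not depend on $V$, and it sits in a space of signature $(1,20)$. In units of the zero-brane mass, such a charge has mass $m(v)=\sqrt{2V}\,v\cdot e_0$, with $m<0$ for antibranes. Write $|x|^2=-x\cdot x$ for $x\perp\Sigma$. A null charge in $\Gamma_\parallel$ with $r\ge1$ has
$$m(v)=r\Big(V+\tfrac12|B-l/r|^2\Big),\qquad {\rm Vol}(v)=\frac V{m(v)^2}. \tag{2.8}$$

Rigid branes correspond to roots, that is, to $\delta\in\Gamma_\parallel$ with $\delta^2=-2$. The reflections $v\mapsto v+(v\cdot\delta)\delta$ generate a group $W$ of T-dualities fixing $e_1,e_2,e_3$. Every element of the orbit $Wz$ other than $z$ has $r\ge1$.

We split off rigid branes by reflections, as in [16]. Start from $z$, and reflect whenever some root with $m(\delta)>0$ has negative product with the current charge. Each step lowers the mass. There are finitely many null charges of bounded mass, so the process ends with
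$$z=z_0+\sum_jn_j\delta_j,\qquad n_j>0,\quad m(\delta_j)>0,$$
where $z_0\cdot\delta\ge0$ for every root with $m(\delta)>0$. Then $z_0$ and $e_0$ lie in a common closed Weyl chamber. Hence $z_0$ is a lightest element of $Wz$.

Apply an element of $W$ that takes $z_0$ to $z$. In the new frame, the probe's charge is carried by one ordinary zero-brane and some rigid branes. The volume can be increased to infinity without any of their masses changing sign. This is the dual frame used in [1]. By (2.5), the moving constituent sees the same $\Sigma$ as before, with volume
$$\boxed{\ \widetilde V={\rm Vol}(z_0)=\max\left\{V,\ \max_{(r,l,s)\in Wz,\ r\ge1}\frac{V}{r^2\big(V+\frac12|B-l/r|^2\big)^2}\right\}.\ } \tag{2.9}$$

In particular $V\le\widetilde V\le\max(V,1/V)$ in every background. At $B=0$, the root $(1,0,-1)$ reflects $z$ to $(1,0,0)$, which has volume $1/V$. So for every $\Sigma$ and every $V$,
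$$\widetilde V=\max(V,1/V)\qquad(B=0). \tag{2.10}$$
The minimum is $1$ at $V=1$, as guessed in [1]. It is a corner, located where the four-brane becomes massless.

### 2.3. Small $K3$ with a $B$-field

We now send $V\to0$ at fixed $\Sigma$ and $B$. Non-proportional null vectors of $\Gamma_\parallel$ have nonzero integer product. By (2.7), the product of their volumes is at most $1$. We use this several times.

**The $1/V$ law.** Suppose $B=l/r$ for some $(r,l,s)\in Wz$. This charge has volume $1/(r^2V)$. Once that reaches $1$, no other element of $Wz$ can exceed it. So
$$\widetilde V=\frac1{r^2V}\qquad\text{for }V\le1/r^2 . \tag{2.11}$$

Conversely, suppose $V\widetilde V\ge c>0$ along a sequence $V\to0$. By (2.9), the maximizing charges have $r\le c^{-1/2}$ and $|B-l/r|\to0$. Only finitely many such $(r,l)$ occur, so $B=l/r$ for one of them. For every other $B$, we have $V\widetilde V\to0$.

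**Generic metrics.** Suppose no nonzero integral class is orthogonal to $\Sigma$. Then $\Gamma_\parallel$ is $\mathbb Zz$ or $\mathbb Zz\oplus\mathbb Zu$ with $u\cdot z\neq0$. A root $ju+j'z$ satisfies
$$j\big(\tfrac12ju^2+j'\,u\cdot z\big)=-1,$$
so it is unique up to sign. A root exists exactly when some $r\ge1$ and integral $l$ satisfy $l-rB\perp\Sigma$ and $l^2\equiv-2 \pmod{2r}$. In that case $Wz=\{z,\,z+r\delta\}$, and
$$\widetilde V=\max\left\{V,\ \frac V{r^4(V+b)^2}\right\},\qquad b=\tfrac12|B-l/r|^2 . \tag{2.12}$$
Otherwise $\widetilde V=V$. So $\widetilde V\to0$ unless $B$ is exactly the slope $l/r$ of a rigid brane.

**Special metrics.** Let $L$ be the lattice of integral classes orthogonal to $\Sigma$. Suppose it has rank $k\ge1$ and covering radius $R<\sqrt2$, as for a single $A_1$ or $E_8$ singularity. Take $B\in L\otimes\mathbb R$.

For each $l\in L$, the root $(1,l,\frac12|l|^2-1)$ reflects $z$ to $(1,l,\frac12|l|^2)$. In the dual frame, the field $B'$ is still in $L\otimes\mathbb R$, and $z$ is lightest. So (2.8) gives $\widetilde V+\frac12|B'-l|^2\ge1$ for all $l\in L$. Hence
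$$\widetilde V\ge1-\tfrac12R^2>0\qquad\text{for all }V. \tag{2.13}$$

If $B$ is rational, there is a primitive null charge with $r\ge1$ and $l/r=B$. Its volume diverges as $V\to0$. If it were not in $Wz$, the product bound would force $\widetilde V\to0$, contradicting (2.13). So (2.11) applies.

If $B$ is irrational, the volume of each fixed charge tends to zero. By (2.13), the maximizing charge must change along an infinite sequence $V\to0$. At each change two charges have equal volume, so $\widetilde V\le1$ there.

To find the peaks between these changes, view $(B,\sqrt{2V})$ as a point of the upper half-space $\mathbb H^{k+1}$. Consider its quotient by the group generated by $W$ and the shifts $B\to B+l$, $l\in L$.

* By (2.13), the quotient has finite volume and a single cusp.
* The distance from a base point in the quotient is $\frac12\log\widetilde V+O(1)$.
* Shrinking $V$ traces a geodesic with length parameter $t=\frac12\log(1/V)$.

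Sullivan's theorem [17] states that on a noncompact finite-volume quotient of $\mathbb H^{k+1}$, almost every geodesic has $\limsup\,({\rm distance})/\log t=1/k$. This property depends only on the endpoint $B$. So for almost every $B\in L\otimes\mathbb R$,
$$\liminf_{V\to0}\widetilde V\le1,\qquad \limsup_{V\to0}\frac{\log\widetilde V}{\log\log(1/V)}=\frac2k . \tag{2.14}$$

As an example, take one collapsed sphere $\alpha$, with $B=\beta\alpha$, and put $\tau=\beta+i\sqrt V$. The primitive null charges of positive mass in $\Gamma_\parallel$ are $(c^2,-cd\,\alpha,d^2)$ with $c,d$ coprime. By the rational case they all lie in $Wz$. Their masses are $|c\tau+d|^2$, so
$$\widetilde V=\max_{\gamma\in SL(2,\mathbb Z)}({\rm Im}\,\gamma\tau)^2\ \ge\ \tfrac34 . \tag{2.15}$$

### 2.4. Extension to $N$ zero-branes

For $N$ zero-branes the generic moduli space is the symmetric product $S^NM_z$ [6]. Its volume is $\widetilde V^N/N!$ when normalized on one moving constituent, and $(V/N^2)^N/N!$ when normalized by the full disc amplitude.

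Adding a four-brane tests (2.6) in higher dimension. For $v=(1,0,N-1)$ at $B=0$ we have $n=N$, and (2.6) gives
$${\rm Vol}(M_v)=\frac1{N!}\left(\frac V{(V+N-1)^2}\right)^N .$$
For $V>1$ this can be checked directly. There are $N$ zero-branes of unit mass moving on a rigid four-brane of mass $V-1$. The normalized metric is that of $S^NX$ divided by the total mass $V+N-1$, which gives the same volume.

## 3. Bounds on the quantum volumes

A single probe can see an arbitrarily small volume, in either normalization. A universal bound must therefore refer to the best probe. Define
$$V_{\max}(\Pi)=\max_{v\ \text{primitive null}}{\rm Vol}(v),\qquad V_*=\inf_\Pi V_{\max}(\Pi).$$
The maximizing charge is lightest in its orbit, so the two normalizations agree for it. By (2.1), ${\rm Vol}(v)$ is also the target volume in the duality frame where $v$ is the zero-brane. Thus $V_{\max}$ is the largest volume among all geometric interpretations of the CFT, independently of (2.5).

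Let $\|v\|^2=|v_+|^2+|v_-|^2$. For null $v$ we have ${\rm Vol}(v)=1/\|v\|^2$, so we need the shortest null vector. General reduction theory gives $V_*>0$. Our aim is to find explicit constants.

### 3.1. Null charges in $\Gamma^{1,17}$

We first show that for every positive line in $\Gamma^{1,17}\otimes\mathbb R$,
$$\text{some nonzero null lattice vector has }\|v\|^2\le\tfrac92 . \tag{3.1}$$
This step belongs to the Lorentzian theory of [8], and we claim no priority for it. We give a direct proof, using the two cusps of Vinberg's reflection polyhedron [18].

Use the coordinates (2.1), with $H^2$ replaced by the negative definite $E_8\oplus E_8$ and $B=(x',x'')$. Choose the frame so that $z$ is shortest in its $O(\Gamma^{1,17})$ orbit. Since $\|z\|^2=1/V$, we may assume $V<2/9$.

Shifts and Weyl reflections put both $x'$ and $x''$ in the fundamental alcove of $E_8$. In standard coordinates, with $u=1-x_1$, the alcove is
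$$u\ge x_2\ge\dots\ge x_7\ge|x_8|,\qquad x_2+\dots+x_7-x_8\le1-u .$$
Set
$$p=1-|x|^2,\qquad d=u-p=\sum_{i\ge2}x_i^2-u(1-u).$$
We claim that
$$d>0\quad\Longrightarrow\quad u>\tfrac18,\qquad d\le\tfrac1{18},\qquad p\ge4u^2 . \tag{3.2}$$

Since $|x_i|\le u$ for $i\ge2$, we have $d\le u(8u-1)$. This gives $u>1/8$. It also gives the other two inequalities when $u\le1/6$.

Now let $u\ge1/6$. If $x_8\le0$, then $\sum_{i\ge2}x_i^2\le u\sum_{i\ge2}|x_i|\le u(1-u)$, so $d\le0$. Thus $y=x_8>0$. For $2\le i\le7$ we have $y\le x_i\le u$, so $x_i^2\le(u+y)x_i-uy$. Summing gives
$$0<d\le y(1+2y-6u).$$
Both factors are positive and increase with $y$, and the alcove inequalities give $y\le(1-u)/5$. Therefore
$$d\le\tfrac1{25}(1-u)(7-32u).$$
It follows that $u<7/32$ and $d\le1/18$. Also $p-4u^2\ge\frac1{25}(6u-1)(7-22u)\ge0$. This proves (3.2).

Put $P=p'+p''$ and $U=u'+u''$. The charge $(1,0,0)$ is in the orbit of $z$, so (2.8) gives $V+\frac12|B|^2\ge1$. Equivalently, $P\le2V<4/9$. We claim that
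$$P\ge\tfrac{16}9U^2 . \tag{3.3}$$
There are three cases.

* If neither $d'$ nor $d''$ is positive, then $0\le U\le P\le4/9$, which gives (3.3).
* If exactly one is positive, then $\frac18<U\le P+\frac1{18}\le\frac12$. Hence
$$P-\tfrac{16}9U^2\ \ge\ U-\tfrac1{18}-\tfrac{16}9U^2=\tfrac1{18}(1-2U)(16U-1)\ \ge\ 0 .$$
* If both are positive, then $P\ge4(u'^2+u''^2)\ge2U^2$.

Let $h$ have components $(1,0,\dots,0)$ in each $E_8$ factor. Then $v=(2,2h,2)$ is a null lattice vector, and by (2.8)
$$\|v\|^2=\frac{4(V+c)^2}V,\qquad c=\tfrac12|B-h|^2=U-\tfrac12P .$$
If $V\ge c$, then $\|v\|^2\le16V<9/2$. If $V<c$, then $U>0$, and so $P>0$ by (3.3). The function $(V+c)^2/V$ decreases on $(0,c]$, and $V\ge P/2$. Therefore $\|v\|^2\le8U^2/P\le9/2$. This proves (3.1).

### 3.2. A lower bound for $K3$

We adapt the exchange argument that Mehra [7] used in signature $(c,c)$. Choose a totally null sublattice $I\subset\Gamma^{4,20}$ of rank four with least covolume in the norm $\|\cdot\|$. It exists because $\wedge^4\Gamma$ is discrete, and it is primitive. Let $y$ be a shortest nonzero vector of its Euclidean dual $I^*$, and let $H\subset I$ be the kernel of $y$. Then
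$${\rm covol}(H)=\|y\|\,{\rm covol}(I).$$

The lattice $H^\perp/H$ is even and unimodular of signature $(1,17)$. Let $J$ act as $+1$ on $\Pi$ and $-1$ on $\Pi^\perp$. Over $\mathbb R$, the Euclidean complement of $H$ in $H^\perp$ is $(H+JH)^\perp$, which $J$ preserves. So the quotient norm on $H^\perp/H$ comes from a positive line, and (3.1) applies.

Take a primitive null vector of $H^\perp/H$ with squared norm at most $9/2$. Together with $H$, a lift of it spans a totally null lattice of rank four, with covolume at most $\sqrt{9/2}\ {\rm covol}(H)$. Minimality of $I$ then gives $\|y\|^2\ge2/9$.

Let $v$ be a shortest nonzero vector of $I$. Hermite's constant in dimension four is $\sqrt2$ [18]. Applying this to $I$ and $I^*$ gives
$$\|v\|^2\,\|y\|^2\le2 . \tag{3.4}$$
So $v$ is a primitive null charge with $\|v\|^2\le9$, that is, ${\rm Vol}(v)\ge1/9$.

For $T^4$ the quotient is $\Gamma^{1,1}$, and $9/2$ is replaced by $1$. This recovers the known bound $V_{\max}\ge1/2$ [7]. It is attained at the $D_4$ point, where the Euclidean lattice is $E_8$.

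### 3.3. A $K3$ which is small for every probe

A $\mathbb Z_2$ orbifold has a geometric interpretation with half the volume of its torus [19]. So all such orbifolds have $V_{\max}\ge1/4$. We now construct a $K3$ background which is smaller than all of them.

We start from vectors $(a;b)\in(A_2^*)^2\oplus(A_2^*)^{10}$, with the form $|a|^2-|b|^2$. The nonzero classes of $A_2^*/A_2=\mathbb Z_3$ have norms in $\frac23+2\mathbb Z$. Let $\Gamma_0$ consist of the vectors whose twelve classes are
$$(c_1+c_2,\ c_1-c_2;\ c_3,\dots,c_{12}),$$
with $c$ in the ternary Golay code. This code is self-dual, of length $12$ and minimum weight $6$ [18]. Modulo $3$,
$$(c_1+c_2)^2+(c_1-c_2)^2-\sum_{j\ge3}c_j^2\equiv-\sum_jc_j^2\equiv0,$$
so $\Gamma_0$ is even. It contains the twelve copies of $A_2$ with index $3^6$, so it is unimodular.

Fix a root $\alpha$ of $A_2$. Put $\rho=(\alpha,\dots,\alpha)\in A_2^{10}$ and $\kappa=(\alpha,0;\rho)$, so that $\kappa^2=-18$. As in the constructions of the Leech lattice from Niemeier lattices [18], pass to the Kneser neighbour
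$$\Gamma=\{v\in\Gamma_0:\ v\cdot\kappa\in3\mathbb Z\}+\mathbb Z\,\tfrac13\kappa .$$
This is again even and unimodular, so it is $\Gamma^{4,20}$. Take $\Pi$ to be the $a$-plane. A null vector then has $\|v\|^2=2|b|^2$.

Consider a nonzero null vector $v\in\Gamma$ with $|b|^2<20/9$.

1. It lies in $\Gamma_0$. Otherwise each of the ten components of $b$ would lie in $\pm\alpha/3+A_2^*$, where the least norm is $2/9$.
2. At most three components of $b$ have a nonzero class. The codeword then has weight at most five, so it vanishes. Hence $a$ and $b$ are both roots.
3. It follows that $\langle b,\rho\rangle$ is $\pm1$ or $\pm2$. The condition $v\cdot\kappa\in3\mathbb Z$ then forces $a$ into the first copy of $A_2$.

Choose a unit vector $e$ in the plane of the second positive copy of $A_2$. It is orthogonal to all the vectors just found. Tilt $\Pi$ by the boost
$$e\ \to\ e\cosh\epsilon+\frac{(0;\rho)}{\sqrt{20}}\sinh\epsilon,\qquad \exp(2\epsilon)=\tfrac{11}{10}.$$
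Those vectors now have
$$\|v\|^2=4+\tfrac1{10}\langle b,\rho\rangle^2\sinh^2\epsilon\ \ge\ 4+\tfrac1{4400}. \tag{3.5}$$
Every other nonzero null vector had $\|v\|^2\ge40/9$. The boost multiplies squared norms by at least $10/11$, so these now have $\|v\|^2\ge400/99>4$.

Thus $V_{\max}<1/4$ at the tilted plane. By continuity this holds on an open set, which contains nonsingular CFTs. Charges with $v^2>0$ do no better at generic points of this set. They have $|v_+|^2>2$, so the factor $1/(2|v_+|^2)$ in (2.6) is below $1/4$ as well.

Combining the results of this section,
$$\boxed{\ \tfrac19\ \le\ V_*(K3)\ <\ \tfrac14\ },\qquad\text{whereas}\quad V_*(T^4)=\tfrac12 . \tag{3.6}$$

## 4. Discussion

The quantum volume of a brane moduli space is fixed by its dimension and the BPS mass. In the fully normalized metric, a zero-brane sees the classical geometry at every volume, on both $T^4$ and $K3$. The difference found in [1] arises because $K3$ has rigid branes. A zero-brane can shed them, and the lighter constituent that remains sees a larger space. At $B=0$ this happens once. In the backgrounds of (2.14) it happens infinitely often as the $K3$ shrinks.

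Both speculations of [1] hold in a precise form. Products of volumes obey the sharp inequality (2.7), and some probe always sees volume at least $1/9$. The smallest $K3$ has less than half the volume of the smallest $T^4$, a difference that does not depend on normalization.

We have not determined $V_*(K3)$ exactly, and we do not expect either end of (3.6) to be sharp. Also, where the zero-brane splits, we have followed only the branch on which one constituent moves, as in [1]. The constituents may recombine into further branches, whose volumes we have not computed.
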